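\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bip}{\mathrm{bip}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Sharp bounds on the multicolor Ramsey numbers\\ of balanced double stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,n}$ be the tree consisting of an edge with $n$ leaves attached to each end, and let $R_r(S_{n,n})$ be its $r$-color Ramsey number. Bal, DeBiasio and Oren-Dahan showed that $(r-1)2n+1\le R_r(S_{n,n})\le (r-\frac12)(2n+2)-1$, and asked whether the coefficient of $n$ in the lower bound can always be increased. We prove the following:
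\begin{itemize}
\item $R_r(S_{n,n})\le (r-1)(2n+1)+1$ for all $r\ge 34$ and $n\ge1$, with equality whenever $r-1$ is a prime power dividing $2n+1$;
\item $R_r(S_{n,n})\le \lceil (r-1+\frac1r)(2n+1)\rceil+1$ for all $r\ge4$ and $n\ge 1$;
\item $4.001n<R_3(S_{n,n})\le 4.75n+O(1)$ for large $n$, so the first bound fails for $r=3$.
\end{itemize}
Our proof also shows that for $r\ge34$ every $r$-coloring of $K_N$ contains a monochromatic double star on at least $N/(r-1)$ vertices, which answers a question of Gy\'arf\'as in this range. Finally, we give an example showing that the bipartite Ramsey number of $S_{n,n}$ is $(2r-3+O(\frac1r))n$ for large $n$.
\end{abstract}

\section{Introduction}

A \emph{double star} is a tree with an edge that meets all of its other edges. We write $S_{n,m}$ for the double star in which the ends of this edge carry $n$ and $m$ leaves. All colorings are edge-colorings. The Ramsey number $R_r(G)$ is the least $N$ for which every $r$-coloring of $K_N$ contains a monochromatic $G$, and $R_r^{\bip}(G)$ is defined in the same way with $K_{N,N}$ in place of $K_N$.

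\subsection{The family of all double stars}

By a theorem of Gy\'arf\'as \cite{G77}, an $r$-colored $K_N$ has a monochromatic component with at least $N/(r-1)$ vertices. Blow-ups of an affine plane of order $r-1$ show that this is sharp. He later asked whether a double star of the same order can be found.

\begin{problem}[Gy\'arf\'as \cite{G11}]\label{prob:G}
Let $r\ge3$. Must an $r$-colored $K_N$ contain a monochromatic double star with at least $N/(r-1)$ vertices?
\end{problem}

Results of Mubayi \cite{M} and of Liu, Morris and Prince \cite{LMP} give such a double star when some color class is disconnected. In general, Gy\'arf\'as and S\'ark\"ozy \cite{GS} found one with at least $\frac{(r+1)N+r-1}{r^2}$ vertices, and S\'ark\"ozy \cite{S22} slightly improved the coefficient of $N$. Letzter \cite{L} reached $N/(r-1)$ with triple stars in place of double stars. To our knowledge the problem was open for every $r\ge3$.

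\begin{theorem}\label{thm:G}
The answer to Problem \ref{prob:G} is yes for all $r\ge 34$.
\end{theorem}

\subsection{Balanced double stars}

Grossman, Harary and Klawe \cite{GHK} proved that $R_2(S_{n,n})=3n+2$. For more colors, exact values of $R_r(S_{n,m})$ have been found when $m$ is much smaller than $n$ \cite{RS,ZMZ,Niu}. In the balanced case the best bounds we know of for $r\ge3$ are those given by Bal, DeBiasio and Oren-Dahan \cite{BDO},
\begin{equation}\label{eq:BDO}
(r-1)2n+1\le R_r(S_{n,n})\le (r-\tfrac12)(2n+2)-1,
\end{equation}
where the lower bound comes from a coloring in \cite{SYXL}. They asked whether for each $r\geq 3$ there is an $\ep>0$ with $R_r(S_{n,n})>(r-1+\ep)2n$. Our main result shows that for $r\ge34$ the lower bound in \eqref{eq:BDO} is in fact correct to within an additive $r-1$.

\begin{theorem}\label{thm:main}
For all $r\ge34$ and $n\ge1$,
\[
R_r(S_{n,n})\le (r-1)(2n+1)+1.
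\]
Equality holds if an affine plane of order $r-1$ exists and $r-1$ divides $2n+1$.
\end{theorem}

Some restriction on $r$ is needed, because for three colors the question from \cite{BDO} has the opposite answer.

\begin{example}\label{ex:three}
For all sufficiently large $n$, $R_3(S_{n,n})>4.001n$.
\end{example}

We do not know whether Theorem \ref{thm:main} holds for $4\le r\le33$. However, we can lower the coefficient of $n$ in the upper bound of \eqref{eq:BDO} for every $r\ge3$.

\begin{theorem}\label{thm:all}
For all $n\ge1$ we have $R_3(S_{n,n})\le\lceil\frac{19}{8}(2n+1)\rceil+1$, and for all $r\ge4$,
\[
R_r(S_{n,n})\le\left\lceil\left(r-1+\tfrac1r\right)(2n+1)\right\rceil+1.
\]
\end{theorem}

\subsection{Bipartite version}

It is also proved in \cite{BDO} that $R^{\bip}_r(S_{n,n})\le(2r-3+\frac2r+O(\frac1{r^2}))n$ for large $n$. For $r\ge6$ the best lower bound was $(2r-4)n+1$, from \cite{DGKRS}. Here it is the upper bound that is close to the truth.

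\begin{example}\label{ex:bip}
If $r\ge3$ and $r(r-1)$ divides $n$, then $R_r^{\bip}(S_{n,n})\ge(2r-3)n+1$.
\end{example}

By monotonicity in $n$, this gives $R_r^{\bip}(S_{n,n})\ge(2r-3-o(1))n$ for each fixed $r$, which is new for $r\ge5$.

\subsection{Comparison with paths}

The possibility was raised in \cite{BDO} that $R_r(S_{n,n})=R_r(P_{2n+2})$ for all $r$. Example \ref{ex:three} rules this out, as $R_3(P_{2n+2})=(4+o(1))n$ by \cite{GRSS}. For $r\ge4$ our upper bounds are smaller than the bound $R_r(P_{2n+2})\le(2r-1+o(1))n$ of Knierim and Su \cite{KS}. Table \ref{tab} summarizes the results for double stars.

\begin{table}[ht]
\centering
\caption{Bounds on $R_r(S_{n,n})/n$ as $n\to\infty$. New entries are in bold.}\label{tab}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & lower bound & upper bound & upper bound in \cite{BDO}\\ \hline
$3$ & $\mathbf{4.001}$ & $\mathbf{4.75}$ & $5$\\ \hline
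$4,\dots,33$ & $2r-2$ & $\boldsymbol{2r-2+2/r}$ & $2r-1$\\ \hline
$\ge34$ & $2r-2$ & $\boldsymbol{2r-2}$ & $2r-1$\\ \hline
\end{tabular}
\end{table}

\section{Multicolor Ramsey numbers of balanced double stars}

Let $\Gamma_i(v)$ be the neighborhood of $v$ in color $i$. For a positive integer $k$, call a coloring \emph{$k$-free} if there is no color $i$ and edge $uv$ of color $i$ with
\[
|\Gamma_i(u)|\ge k/2,\qquad |\Gamma_i(v)|\ge k/2,\qquad |\Gamma_i(u)\cup\Gamma_i(v)|>k.
\]
This property is preserved when vertices are deleted.

\begin{observation}\label{obs}
A coloring which is not $k$-free has a monochromatic double star with more than $k$ vertices. A coloring is $(2n+1)$-free if and only if it has no monochromatic $S_{n,n}$.
\end{observation}

\begin{proof}
An edge $uv$ of color $i$ is the central edge of a double star with vertex set $\Gamma_i(u)\cup\Gamma_i(v)$. By Hall's theorem, it is the central edge of an $S_{n,n}$ in color $i$ exactly when $\Gamma_i(u)\setminus\{v\}$ and $\Gamma_i(v)\setminus\{u\}$ each have at least $n$ elements and their union has at least $2n$.
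\end{proof}

All of our upper bounds follow from the next statement.

\begin{theorem}\label{thm:k}
Let $r\ge3$ and $k\ge1$, and suppose that $K_N$ has a $k$-free $r$-coloring.
\begin{enumerate}
\item We have $N-1<(r-1+x_0)k$, where $x_0=\frac38$ if $r=3$ and $x_0=\frac1r$ if $r\ge4$.
\item If $r\ge34$, then $N\le(r-1)k$.
\end{enumerate}
\end{theorem}

Taking $k=2n+1$ gives Theorem \ref{thm:all} and the upper bound in Theorem \ref{thm:main}. Taking $k=\lceil N/(r-1)\rceil-1$ gives Theorem \ref{thm:G}, which is trivial if $k=0$. For the case of equality in Theorem \ref{thm:main}, replace each point of the plane by $\frac{2n+1}{r-1}$ vertices, use one color for each of the $r$ parallel classes, and color arbitrarily inside the points. This colors $K_{(r-1)(2n+1)}$ so that every monochromatic component has $2n+1$ vertices.

The proof of Theorem \ref{thm:k} combines two counts. The first is a version of the count of edges between small and large degrees in \cite{BDO}. The second is a weighted form of the count across a cut in \cite{M,LMP}, which was applied to monochromatic neighborhoods in \cite{GS}. We add a multiple of the first count to the second and then check a single inequality at each vertex. Cutting along neighborhoods proves (i). To prove (ii) we cut along sets which, in a blown-up affine plane, are the lines.

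\subsection{Three types of vertices}

For the rest of this section, fix a $k$-free $r$-coloring of $K_N$ with vertex set $V$, where
\[
q=r-1\ge2,\qquad N-1=(q+x)k,\qquad x\ge0 .
\]
Put $\rho=q(q+x)/r$, and let $\E$ denote the average over $V$. We measure sets in units of $k$. Thus $\|U\|=|U|/k$, $d_i(v,U)=\|\Gamma_i(v)\cap U\|$ and $d_i(v)=d_i(v,V)$. We omit the argument $v$ when it is clear.

As in \cite{BDO}, say that $v$ is \emph{small} in color $i$ if $d_i<\frac12$, \emph{medium} if $\frac12\le d_i<1$, and \emph{large} if $d_i\ge1$. If neither end of an edge $uv$ of color $i$ is small in that color, then $\|\Gamma_i(u)\cup\Gamma_i(v)\|\le1$. This union contains $u$ and $v$, so both ends are medium. We call such an edge \emph{heavy}. In particular, all color-$i$ neighbors of a vertex that is large in color $i$ are small in color $i$.

If exactly one end of an edge is small in its color, we regard the edge as an \emph{arc} directed away from that end. Let $\partial(v)$ be the in-degree of $v$ minus its out-degree, divided by $k$. Then
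\[
\E\partial=0.
\]
Let $\sigma(v)$ be the number of edges at $v$ with both ends small in their color, divided by $k$. Let $\mu(v)$ and $\ell(v)$ be the numbers of colors in which $v$ is medium and large, respectively, and let $M_i$ be the set of vertices that are medium in color $i$.

For $v\in M_i$, put $\ep_i=1-d_i>0$. Split the degree as $d_i=h_i+t_i$, where $h_i$ counts heavy edges and $t_i$ counts arcs into $v$. Let $\ep$ and $t$ be the sums of $\ep_i$ and $t_i$ over the medium colors of $v$. We will often use that
\begin{equation}\label{eq:heavy}
\|\Gamma_i(u)\setminus\Gamma_i(v)\|\le\ep_i(v)\qquad\text{for every heavy edge $uv$ of color $i$.}
\end{equation}

\begin{lemma}\label{lem:types}
Every vertex is of one of the following types.
\begin{itemize}
\item[\rm A:] $\mu=r$, $\ep=1-x$ and $\partial=t$.
\item[\rm B:] $\mu=q$, the remaining color is small, $\ep<\frac12-x$ and $\partial>t-\frac12$.
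\item[\rm C:] $\ell\ge1$, $\partial\ge x+(\ell-1)+\ep+t+\sigma$ and $\partial>0$.
\end{itemize}
If there is a vertex of type C, then there is a vertex of type B with $\partial<0$.
\end{lemma}

\begin{proof}
We have $\sum_i d_i=q+x$. If $\ell=0$, then at most one color is small, since otherwise this sum would be less than $q$. This gives types A and B. For a small color $j$ of $v$, let $o_j\le d_j$ be the out-degree of $v$ in color $j$, divided by $k$. Then
\[
\partial=t+\sum_{j\text{ large}}d_j-\sum_{j\text{ small}}o_j
= x+(\ell-1)+\ep+t+\sum_{j\text{ small}}\bigl((1-2d_j)+(d_j-o_j)\bigr).
\]
This gives type C, where $\partial>0$ because either $\ell\ge2$ or some color is medium or small. The last statement follows from $\E\partial=0$.
\end{proof}

\subsection{The main inequality}

We begin with the count across a cut. It is related to Das's bound \cite{Das} on the largest Laplacian eigenvalue of a graph.

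\begin{lemma}\label{lem:cut}
For every $K\subseteq V$ and every color $j$,
\[
\sum_{v\in K\cap M_j}\frac{1-t_j(v)}{1-d_j(v,V\setminus K)}\le|M_j|.
\]
\end{lemma}

\begin{proof}
Let $vu$ be a heavy edge of color $j$ with $v\in K$ and $u\notin K$. Then $d_j(v,V\setminus K)+d_j(u,K)\le1$, so $1/(1-d_j(v,V\setminus K))\le1/d_j(u,K)$. Sum this over all such edges. With $h'(v)$ denoting the part of $d_j(v,V\setminus K)$ that comes from heavy edges, we get
\[
\sum_{v\in K\cap M_j}\frac{h'(v)}{1-d_j(v,V\setminus K)}\le|M_j\setminus K|.
\]
Now add $1$ to each term on the left, and use $d_j(v,V\setminus K)-h'(v)\le t_j(v)$.
\end{proof}

Suppose that for each color $i$ and each $p\in M_i$ we have chosen a set $K_i(p)\subseteq M_i$ with $\|K_i(p)\|\le q-1$. Suppose also that for each vertex $v$ we have chosen a set $J=J(v)$ of colors in which $v$ is medium. Put $m=|J|$ and $e=\sum_{j\in J}\ep_j$, and for $i\in J$ define
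\[
\phi_i(v)=\frac1k\sum_{\substack{p\in M_i\\ v\in K_i(p)}}\frac1{e-\ep_i+\|K_i(p)\setminus\Gamma_i(v)\|},
\qquad
G_i(v)=\Bigl(\sum_{j\in J\setminus\{i\}}\sqrt{1-t_j}\Bigr)^2 .
\]
Finally, let $\Phi(v)=\sum_{i\in J}G_i\phi_i\ge 0$.

\begin{lemma}\label{lem:main}
For any such choices, $\E\Phi<\rho\,(\E\mu)^2$.
\end{lemma}

\begin{proof}
Not all vertices have type C, so $\E\mu>0$, and we may assume that $\Phi$ is not identically zero. Let $v\in K=K_i(p)$, with $i\in J$ and $m\ge2$, and put
\[
y=\sum_{j\in J\setminus\{i\}}\bigl(1-d_j(v,V\setminus K)\bigr)=e-\ep_i+\sum_{j\in J\setminus\{i\}}d_j(v,K).
\]
Since $v\in K\setminus\Gamma_i(v)$, we have $y+\frac1k\le e-\ep_i+\|K\setminus\Gamma_i(v)\|$. Since $\|V\setminus K\|>1>d_i(v)$, some edge of a color other than $i$ joins $v$ to $V\setminus K$. Hence $y<q\le\frac{N-1}k$, and so $\frac1y>\frac N{N-1}\cdot\frac1{y+1/k}$. The Cauchy--Schwarz inequality now gives
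\[
\sum_{j\in J\setminus\{i\}}\frac{1-t_j}{1-d_j(v,V\setminus K)}\ge\frac{G_i}y>\frac N{N-1}\cdot\frac{G_i}{e-\ep_i+\|K\setminus\Gamma_i(v)\|}.
\]
Summing Lemma \ref{lem:cut} over all $i\ne j$ and all sets $K_i(p)$ with $p\in M_i$, we obtain
\[
\frac{Nk}{N-1}\sum_{v}\Phi(v)<\sum_{i\ne j}|M_i||M_j|\le\frac qr\Bigl(\sum_i|M_i|\Bigr)^2=\frac qrN^2(\E\mu)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weights}
Suppose that $m\ge2$, and that $\phi_i\ge w_i/e$ with $w_i\in[0,1]$ for each $i\in J$. Then
\[
\Phi\ge\frac1e\Bigl((m-1)^2\sum_{i\in J}w_i-(m-1)(2m-3)t\Bigr).
\]
\end{lemma}

\begin{proof}
Expanding $G_i$ and using $\sqrt{(1-t_j)(1-t_l)}\ge1-t_j-t_l$ for $j\ne l$ gives $G_i\ge(m-1)^2-(2m-3)\sum_{j\in J\setminus\{i\}}t_j$. Multiply by $w_i/e$ and sum over $i$.
\end{proof}

Since $\Phi\ge0$, a bound of the form $\Phi\ge P/e$ remains true when the denominator is increased, whatever the sign of $P$. We use this below without comment.

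\subsection{Three or more colors}

\begin{proof}[Proof of Theorem \ref{thm:k}(i)]
Suppose that $x\ge x_0$. Let $K_i(p)$ be the set of vertices joined to $p$ by a heavy edge of color $i$, and let $J(v)$ consist of all medium colors of $v$. By \eqref{eq:heavy} we have $\phi_i\ge h_i/\ep$. As $\sum_i h_i=\mu-\ep-t$, Lemma \ref{lem:weights} gives
\begin{equation}\label{eq:nbhd}
\Phi\ge\frac{(\mu-1)^2(\mu-\ep)-(\mu-1)(3\mu-4)t}{\ep}\qquad\text{if }\mu\ge2.
\end{equation}
Put $\beta=\frac12-x_0$. Let $\lambda=16$ if $r=3$, and $\lambda=2r(q^2-2q+2)$ if $r\ge4$. In both cases
\[
\lambda\ge\frac{q(3q-1)}{1-x_0},\qquad\lambda\ge\frac{(q-1)(3q-4)}{\beta},\qquad\lambda\ge q^3,\qquad\lambda x_0\ge q^2 .
\]
We show that $\Phi+\lambda\partial\ge\rho\mu^2$ at every vertex. Averaging then gives $\E\Phi\ge\rho(\E\mu)^2$, contrary to Lemma \ref{lem:main}.

\medskip\noindent\textbf{Type A.} Here $\ep=1-x\le1-x_0\le q/r$, so \eqref{eq:nbhd} gives
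\[
\Phi+\lambda\partial\ge\frac{q^2(q+x)}{1-x_0}\ge qr(q+x)=\rho r^2 .
\]

If some vertex is not of type A, then there is one of type B. So in the remaining cases $x<\frac12$, and hence $\rho\le q-\frac13$.

\medskip\noindent\textbf{Type B.} Here $\ep<\beta$ and $\partial>t-\frac12$, so $\Phi+\lambda\partial\ge(q-1)^2(q-\beta)/\beta-\lambda/2$. The right side equals $7$ if $r=3$ and $q^3-3$ if $r\ge4$. In both cases it is at least $(q-\frac13)q^2$.

\medskip\noindent\textbf{Type C.} Put $s=\ep+t$, so that $\lambda\partial\ge q^2+\lambda s$. This is enough if $\mu\le1$. If $2\le\mu\le q$, then \eqref{eq:nbhd} gives $\Phi\ge\mu(\mu-1)^2/s-(\mu-1)(3\mu-4)$. By the AM--GM inequality and $\sqrt{\lambda\mu}\ge q\mu$,
\[
\Phi+\lambda\partial-q\mu^2\ge(\mu-1)(2q\mu-3\mu+4)+q^2-q\mu^2=(q-3)\mu(\mu-2)+\mu+q^2-4.
\]
This is nonnegative, since $\mu=2$ when $q=2$.
\end{proof}

\subsection{At least 34 colors}

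\begin{proof}[Proof of Theorem \ref{thm:k}(ii)]
Suppose that the statement fails. After deleting vertices we may assume that $N=qk+1$. Thus $q\ge33$, $x=0$ and $\rho=q^2/r<q$.

Call $v\in M_i$ \emph{full} in color $i$ if $\ep_i(v)\le\frac16$, and let $F_i$ be the set of such vertices. A \emph{cluster} of color $i$ is the vertex set of a component of the color-$i$ graph on $F_i$ that contains a vertex $z$ with $d_i(z,F_i)>\frac23$.

\begin{claim}\label{clm:cluster}
Let $K$ be a cluster of color $i$. Then $\|K\|\le3$. If $v\in K$ and $t_i(v)\le\frac16$, then $\|K\setminus\Gamma_i(v)\|\le2\ep_i(v)$.
\end{claim}

\begin{proofclaim}
Take $z$ as in the definition, and let $Z=\Gamma_i(z)\cap F_i$. If $w\in K$ is at distance $\delta$ from $z$ in the color-$i$ graph on $K$, then \eqref{eq:heavy} gives $\|Z\setminus\Gamma_i(w)\|\le\delta/6$. A vertex at distance $3$ would therefore have a neighbor in $Z$, which is impossible. So $\delta\le2$, and $\|Z\setminus\Gamma_i(w)\|\le\frac13$ for all $w\in K$. Counting edges from $K$ to $Z$ gives $\frac13\|K\|\le\|Z\|<1$.

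Moreover, any $v,w\in K$ have a common neighbor in $Z$, so $\|\Gamma_i(v)\setminus\Gamma_i(w)\|\le\frac13$ by \eqref{eq:heavy}. Let $H$ be the set of heavy color-$i$ neighbors of $v$. If $t_i(v)\le\frac16$, then $\|H\|\ge\frac23$, so every $w\in K$ has $d_i(w,H)\ge\|H\|-\frac13\ge\frac12\|H\|$. On the other hand, each $u\in H$ has $\|\Gamma_i(u)\setminus\Gamma_i(v)\|\le\ep_i(v)$. Counting edges between $H$ and $K\setminus\Gamma_i(v)$ finishes the proof.
\end{proofclaim}

If $p$ lies in a cluster of color $i$, let $K_i(p)$ be that cluster. For all other $p\in M_i$, let $K_i(p)$ be the set of heavy color-$i$ neighbors of $p$. Let $J(v)$ be the set of colors in which $v$ is full, and let $\nu=\mu-m$ be the number of its other medium colors. Note that $e\le\ep-\nu/6$, with strict inequality if $\nu\ge1$. For $i\in J(v)$ put $c_i(v)=d_i(v,M_i\setminus F_i)$, and let $c=\sum_{i\in J}c_i$.

\begin{claim}\label{clm:Phi}
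If $m\ge2$, then $\Phi\ge(m-1)^2(m-1-e-8t)/e$. If $m=r$, then $\Phi\ge q^2(r-c-4t)$.
\end{claim}

\begin{proofclaim}
Let $i\in J(v)$, and let $p$ be a heavy color-$i$ neighbor of $v$. Then $v\in K_i(p)$. If $t_i\le\frac16$, then $\|K_i(p)\setminus\Gamma_i(v)\|\le2\ep_i$, by Claim \ref{clm:cluster} or by \eqref{eq:heavy}. In this case
\[
\phi_i\ge\frac{h_i}{e+\ep_i}\ge\frac{h_i(1-\ep_i/e)}e\ge\frac{1-\ep_i-t_i-\ep_i/e}e .
\]
So, whatever the value of $t_i$, Lemma \ref{lem:weights} applies with $w_i=\max\{0,\,1-\ep_i-6t_i-\ep_i/e\}$. These weights sum to at least $m-1-e-6t$, which gives the first bound.

Now let $m=r$, so that $e=1$. Put $f=d_i(v,F_i)$ and note that $1-\ep_i=f+c_i+t_i$. If $v$ is in no cluster of color $i$, then neither is any of its heavy color-$i$ neighbors, so $\phi_i\ge h_i=1-\ep_i-t_i$. Also $f\le\frac23$, so $c_i+t_i\ge\frac16\ge\ep_i$. If instead $v$ is in a cluster $K$, then we count the vertices $p\in K$ and the neighbors $p\in M_i\setminus F_i$ to get
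\[
\phi_i\ge\frac{\|K\|}{\|K\|+c_i+t_i}+c_i\ge1-\tfrac65(c_i+t_i)+c_i,
\]
where we used $\|K\|+c_i+t_i\ge d_i\ge\frac56$. In both cases $\phi_i\ge1-c_i-2t_i$. Lemma \ref{lem:weights} with $w_i=\max\{0,\,1-c_i-2t_i\}$ gives the second bound.
\end{proofclaim}

Each edge counted by $c$ has an end that is medium but not full in its color, and that end has $d_i<\frac56$. Hence $\E c\le\frac56\E\nu$. Put
\[
\lambda=\tfrac32q^3,\qquad\Psi=\Phi+\lambda\partial+q^2\bigl(c-\tfrac56\nu\bigr).
\]
By Lemma \ref{lem:main},
\begin{equation}\label{eq:Psi}
\E\Psi<\rho\,(\E\mu)^2 .
\end{equation}
Let $X$ be the set of vertices with $\ell=\mu=m=1$. If $v\in X$ or $\mu(v)=0$, then $v$ has type C and $\nu=0$, so $\Psi\ge\lambda\partial>0$.

\begin{claim}\label{clm:point}
If $v\notin X$ and $\mu\ge1$, then $\Psi\ge\rho\mu^2$ and $\Psi\ge2q\mu+8q$.
\end{claim}

\begin{proofclaim}
Since $\lambda\ge48q^2$, Claim \ref{clm:Phi} implies that
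\begin{equation}\label{eq:e0}
\Phi+\lambda t\ge\frac{(m-1)^3}{e_0}-q^2\qquad\text{whenever $m\ge2$ and $e_0\ge\max\{e,\tfrac16\}$.}
\end{equation}
For types A and B the first inequality of the claim implies the second.

\medskip\noindent\textbf{Type A.} We need $\Psi\ge\rho r^2=q^2r$. If $\nu=0$, this follows from the second bound in Claim \ref{clm:Phi}. If $\nu\ge1$, then $e<1-\nu/6$, so $\nu\le5$. Also $(m-1)^3=(q-\nu)^3\ge q^3-3\nu q^2$. Thus \eqref{eq:e0} gives
\[
\frac\Psi{q^2}\ge\frac{q-3\nu}{1-\nu/6}-1-\frac56\nu=q-1+\nu\Bigl(\frac{q-18}{6-\nu}-\frac56\Bigr)\ge q+1 .
\]

\noindent\textbf{Type B.} Here $e<(3-\nu)/6$, so $\nu\le2$. Also $(m-1)^3\ge q^3-3(\nu+1)q^2$ and $\partial>t-\frac12$. Thus \eqref{eq:e0} gives
\[
\frac\Psi{q^2}\ge\frac{6(q-3\nu-3)}{3-\nu}-1-\frac34q-\frac56\nu=\frac54q-7+\nu\Bigl(\frac{2q-24}{3-\nu}-\frac56\Bigr)\ge q\ge\rho .
\]

\noindent\textbf{Type C.} Put $g(a)=q\max\{a^2,2a+8\}$ and $s=e+t$. We show that $\Psi\ge g(\mu)$. Since $\mu\le q$, we have $g(\mu)\le g(m)+2q^2\nu$. Since $\partial\ge(\ell-1)+s+\nu/6$ and $\lambda/6-\frac56q^2\ge7q^2$, we also have
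\[
\Psi\ge\Phi+\lambda s+7q^2\nu+\lambda(\ell-1).
\]
If $m\le1$, then $g(m)\le10q$, and either $\nu\ge1$ or $\ell\ge2$, so we are done. If $m\ge2$, it suffices to prove that $\Phi+\lambda s\ge g(m)$. By Claim \ref{clm:Phi} and the AM--GM inequality,
\[
\Phi+\lambda s\ge\frac{(m-1)^3}s+\lambda s-8(m-1)^2\ge\Bigl(\sqrt6-\frac8q\Bigr)\bigl(q(m-1)\bigr)^{3/2}\ge2.2\bigl(q(m-1)\bigr)^{3/2}.
\]
The last expression is at least $12q=g(2)$ if $m=2$, at least $14q=g(3)$ if $m=3$, and at least $2.2q(m-1)^2\ge qm^2=g(m)$ if $m\ge4$.
\end{proofclaim}

Write $\bar\mu=\E\mu$.

\medskip\noindent\textbf{Case 1} ($\bar\mu\ge2$). The quantity $2\bar\mu\mu-\bar\mu^2$ is always at most $\mu^2$, and it is at most $0$ when $\mu\le1$. Hence $\Psi\ge\rho(2\bar\mu\mu-\bar\mu^2)$ at every vertex. Averaging contradicts \eqref{eq:Psi}.

\medskip\noindent\textbf{Case 2} ($\bar\mu<2$). Now \eqref{eq:Psi} gives $\E(\Psi-2q\mu)<0$. Let $Q=\{v\notin X:\mu(v)\ge1\}$ and $W=\frac1k\sum_{v\in X}\partial(v)$. By Claim \ref{clm:point},
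\begin{equation}\label{eq:case2}
8\|Q\|+\tfrac32q^2W<2\|X\|.
\end{equation}
Some vertex has $\mu\le1$ and so has type C. Hence there is a vertex $p$ of type B with $\partial(p)<0$, and in particular with $t(p)<\frac12$. Let $D$ be the set of vertices joined to $p$ by an edge that is not heavy. Such an edge is an arc into $p$ or has the small color of $p$, so $\|D\|<1$. Put $Y=X\setminus D$. Every vertex outside $D$ has $\mu\ge1$, so $\|Q\|>q-1-\|Y\|$. Also $\|X\|<\|Y\|+1$. Substituting into \eqref{eq:case2} gives
\[
\|Y\|>\tfrac45q-1+\tfrac3{20}q^2W .
\]
As $q\ge33$, this contradicts the following claim, which therefore completes the proof.

\begin{claim}
$\|Y\|\le\frac58r+32W$.
\end{claim}

\begin{proofclaim}
Let $Y_{ab}$ be the set of vertices of $Y$ that are large in color $a$ and medium in color $b$. They are small in all other colors. Put $Y_a=\bigcup_bY_{ab}$. A vertex of $Y_{ab}$ is joined to $p$ by a heavy edge, which must have color $b$. Hence
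\begin{equation}\label{eq:col}
\sum_a\|Y_{ab}\|<1\qquad\text{for every color $b$.}
\end{equation}

Call an edge inside $Y$ \emph{wasteful} if, in its own color, it has a small end and no large end. Such an edge is counted by $t$ or $\sigma$ at one of its ends, so by Lemma \ref{lem:types} there are at most $k^2W$ wasteful edges. Let $I=\{a:\|Y_a\|>\frac18\}$. For $a\in I$, choose $v_a\in Y_a$ lying in as few wasteful edges as possible, say $k\omega_a$ of them. Then $\sum_{a\in I}\|Y_a\|\omega_a\le2W$, so $\sum_{a\in I}\omega_a\le16W$.

Let $a\in I$, and let $b(a)$ be the medium color of $v_a$. An edge from $v_a$ to $Y_a\setminus Y_{a\,b(a)}$ cannot have color $a$ and cannot be heavy, so it is wasteful. Thus
\begin{equation}\label{eq:row}
\|Y_a\|\le\|Y_{a\,b(a)}\|+\omega_a .
\end{equation}

Next let $b\in I$, and consider the edges from $v_b$ to a set $Y_{ab}$. None has color $b$, since it would join a large vertex to a medium one. Fewer than $k/2$ have color $a$, since in that color a neighbor of a large vertex is small. All the others are wasteful. Thus $\|Y_{ab}\|\le\frac12+\omega_b$.

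For each color $b$, put $z_b=\sum_a\max\{0,\|Y_{ab}\|-\frac12\}$. By \eqref{eq:col} at most one term of this sum is positive. So $z_b\le\frac12$ for all $b$, and $z_b\le\omega_b$ for $b\in I$. Together with \eqref{eq:row}, this gives
\[
\|Y\|\le\sum_{a\in I}\bigl(\tfrac12+\omega_a\bigr)+\sum_{a\notin I}\tfrac18+\sum_bz_b\le\tfrac58r+2\sum_{a\in I}\omega_a\le\tfrac58r+32W.\qedhere
\]
\end{proofclaim}
\end{proof}

\section{Lower bounds}

The three-color example starts from a feature of the bipartite construction in \cite{BDO}. A slightly unbalanced complete bipartite graph on more than $4n$ vertices can be $2$-colored so that each side has degree at most $n$ in one of the colors. The larger side is then too big to be a monochromatic clique, so we thin it at random. Random thinning was used for unbalanced double stars by Norin, Sun and Zhao \cite{NSZ}.

\begin{proof}[Proof of Example \ref{ex:three}]
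Take disjoint sets $X$ and $U$ with $|X|=\lfloor1.9607n\rfloor$ and $|U|=\lfloor2.0408n\rfloor$. Give all edges inside $X$ color $1$, and color the other edges independently as follows. An edge between $X$ and $U$ gets color $2$ with probability $0.51$ and color $3$ otherwise. An edge inside $U$ gets color $3$ with probability $\frac17$ and color $1$ otherwise.

By the Chernoff bound and the union bound, with high probability the following hold for all $v\in X$ and all distinct $u,u'\in U$:
\begin{align*}
|\Gamma_2(u)|&=0.51|X|+o(n)<n,\\
|\Gamma_3(v)|&=0.49|U|+o(n)<n,\\
|\Gamma_1(u)\cup\Gamma_1(u')|&=\tfrac{48}{49}|U|+o(n)<2n,\\
|\Gamma_3(u)\cup\Gamma_3(u')|&=(1-0.51^2)|X|+\tfrac{13}{49}|U|+o(n)<2n.
\end{align*}
Indeed, the four coefficients of $n$ are less than $0.99996$, $0.999993$, $1.9992$ and $1.9922$. So every edge between $X$ and $U$ has an end of degree less than $n$ in its color. For every edge inside $U$, the two neighborhoods in its color cover fewer than $2n$ vertices. Finally, $X$ is a component of color $1$ with fewer than $2n$ vertices. Hence there is no monochromatic $S_{n,n}$, while $|X|+|U|>4.001n$.
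\end{proof}

For the bipartite example, as in \cite{BDO}, we prescribe for each vertex the colors in which its degree may exceed $n$. Every vertex on one side gets one color, and every vertex on the other side gets two.

\begin{proof}[Proof of Example \ref{ex:bip}]
Let $N=(2r-3)n$. Split one side of $K_{N,N}$ into equal sets $X_i$ for $i\in[r]$, and the other into equal sets $Y_S$ indexed by the two-element sets $S\subseteq[r]$. We assign each edge $uv$ with $u\in X_i$ and $v\in Y_S$ to a pair consisting of one of its ends and a color. The allowed pairs are $(u,j)$ for $j\in S\setminus\{i\}$, and also $(v,i)$ if $i\notin S$.

First we do this fractionally. If $i\in S$, give weight $1$ to the only allowed pair. Otherwise, give weight $\pi=\frac r{2r-3}\le1$ to $(v,i)$ and weight $\frac{1-\pi}2$ to each of the other two pairs. The total weight on a pair $(v,i)$ is $\pi N/r=n$, and the total weight on a pair $(u,j)$ is
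\[
\frac N{\binom r2}\Bigl(1+(r-2)\frac{1-\pi}2\Bigr)=n .
\]
By Hall's theorem, there is an integral assignment in which each pair receives at most $n$ edges. Give each edge the color of its pair.

For $u\in X_i$ and $j\ne i$, every edge of color $j$ at $u$ is assigned to $(u,j)$. For $v\in Y_S$ and $i\notin S$, every edge of color $i$ at $v$ is assigned to $(v,i)$. So each edge has an end of degree at most $n$ in its color, and there is no monochromatic $S_{n,n}$.
\end{proof}

\section{Conclusion and open problems}

For $r\ge34$ we have determined $R_r(S_{n,n})$ to within $r-1$ for every $n$, and exactly for infinitely many pairs $(r,n)$. The constant $34$ comes from the estimates in Claim \ref{clm:point}, and we do not expect it to be optimal.

\begin{problem}
Is $R_r(S_{n,n})\le(r-1)(2n+1)+1$ for all $r\ge4$ and $n\ge1$?
\end{problem}

For three colors we have made little effort to optimize Example \ref{ex:three}. That coloring does not settle Problem \ref{prob:G} for $r=3$, since it contains an unbalanced double star of color $2$ on about $2.04n$ vertices, which is more than half of all the vertices.

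\begin{problem}
Determine $R_3(S_{n,n})$ asymptotically.
\end{problem}

In the bipartite case, Example \ref{ex:bip} leaves a gap of about $2n/r$. It would be interesting to know whether $R_r^{\bip}(S_{n,n})=(2r-3+o(1))n$ for every $r\ge4$. This is false for $r=3$ by \cite{BDO}.

\begin{thebibliography}{99}
\small
\bibitem{BDO} D. Bal, L. DeBiasio and E. Oren-Dahan, On the multicolor Ramsey numbers of balanced double stars, arXiv:2403.05677.
\bibitem{Das} K. C. Das, An improved upper bound for Laplacian graph eigenvalues, \emph{Linear Algebra Appl.} 368 (2003).
\bibitem{DGKRS} L. DeBiasio, A. Gy\'arf\'as, R. A. Krueger, M. Ruszink\'o and G. N. S\'ark\"ozy, Monochromatic balanced components, matchings, and paths in multicolored complete bipartite graphs, \emph{J. Comb.} 11 (2020).
\bibitem{GHK} J. W. Grossman, F. Harary and M. Klawe, Generalized Ramsey theory for graphs, X: double stars, \emph{Discrete Math.} 28 (1979).
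\bibitem{G77} A. Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977).
\bibitem{G11} A. Gy\'arf\'as, Large monochromatic components in edge colorings of graphs: a survey, in \emph{Ramsey Theory}, Progr. Math. 285, Birkh\"auser, 2011.
\bibitem{GRSS} A. Gy\'arf\'as, M. Ruszink\'o, G. N. S\'ark\"ozy and E. Szemer\'edi, Three-color Ramsey numbers for paths, \emph{Combinatorica} 27 (2007).
\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy, Size of monochromatic double stars in edge colorings, \emph{Graphs Combin.} 24 (2008).
\bibitem{KS} C. Knierim and P. Su, Improved bounds on the multicolor Ramsey numbers of paths and even cycles, \emph{Electron. J. Combin.} 26 (2019).
\bibitem{L} S. Letzter, Large monochromatic triple stars in edge colourings, \emph{J. Graph Theory} 80 (2015).
\bibitem{LMP} H. Liu, R. Morris and N. Prince, Highly connected monochromatic subgraphs of multicolored graphs, \emph{J. Graph Theory} 61 (2009).
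\bibitem{M} D. Mubayi, Generalizing the Ramsey problem through diameter, \emph{Electron. J. Combin.} 9 (2002).
\bibitem{Niu} L. Niu, Multicolor Ramsey numbers of unbalanced double stars, arXiv:2610.24523.
\bibitem{NSZ} S. Norin, Y. R. Sun and Y. Zhao, Asymptotics of Ramsey numbers of double stars, arXiv:1605.03612.
\bibitem{RS} J. Ruotolo and Z.-X. Song, Multicolor Ramsey number for double stars, arXiv:2211.03642.
\bibitem{S22} G. N. S\'ark\"ozy, Improved monochromatic double stars in edge colorings, \emph{Graphs Combin.} 38 (2022).
\bibitem{SYXL} Y. Sun, Y. Yang, F. Xu and B. Li, New lower bounds on the multicolor Ramsey numbers $R_r(C_{2m})$, \emph{Graphs Combin.} 22 (2006).
\bibitem{ZMZ} Q. Zhao, Y. Mao and X. Zhou, Multicolor Ramsey and list Ramsey numbers for star-like trees, arXiv:2609.06378.
\end{thebibliography}

\end{document}
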